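\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sH}{\mathscr{H}}

\begin{document}

\title[Singular or degenerate coefficients: a short proof]{The Dirichlet problem for parabolic equations with singular or degenerate coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Phan on the weighted $L_p$-solvability of the Dirichlet problem in a half space for parabolic equations with coefficients $x_d^\alpha a_{ij}$, where $\alpha<1$ and $(a_{ij})$ is uniformly elliptic and partially small BMO. The boundary is handled by one test function, built from a solution of a one-dimensional equation. No boundary regularity theory is used, and the whole range of power weights is obtained at once. The version with Muckenhoupt weights and mixed norms is then derived by a stopping time argument.
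\end{abstract}

\maketitle

\section{Introduction}

Equations whose coefficients vanish or blow up like a power of the distance to the boundary arise in extension problems for fractional operators and in the study of degenerate diffusions. A basic question is in which weighted Sobolev spaces they are well posed when the coefficients are otherwise rough. For the Dirichlet problem in a half space, an answer was given by Dong and Phan \cite{DP21}. The purpose of this paper is to give a simpler proof of their result.

Let $\Omega_T=(-\infty,T)\times\bR^d_+$, where $T\in(-\infty,\infty]$ and $\bR^d_+=\{x_d>0\}$. Let $a=(a_{ij}(t,x))$ be a real measurable matrix, not necessarily symmetric, such that for some $\kappa\in(0,1)$,
\begin{equation}\label{ell}
\kappa|\xi|^2\le a_{ij}\xi_i\xi_j\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\kappa^{-1}.
\end{equation}
For $\alpha<1$ and $\lambda>0$, the problem is
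\begin{equation}\label{pde}
\left\{\begin{aligned}
x_d^\alpha(u_t+\lambda u)-D_i\big(x_d^\alpha(a_{ij}D_ju-F_i)\big)&=\sqrt\lambda\,x_d^\alpha f&&\text{in }\Omega_T,\\
u&=0&&\text{on }\{x_d=0\}.
\end{aligned}\right.
\end{equation}
Suppose that $a$ has small mean oscillation in $(t,x_1,\dots,x_{d-1})$ and that $\lambda$ is large. The main theorem of \cite{DP21} states that for $1<p<\infty$ and $\gamma=\alpha(p-1)$, this problem is uniquely solvable and
\begin{equation}\label{intro}
\int_{\Omega_T}\big(|Du|+\sqrt\lambda|u|\big)^px_d^\gamma\,dx\,dt\le N\int_{\Omega_T}\big(|F|+|f|\big)^px_d^\gamma\,dx\,dt.
\end{equation}
It is extended there to Muckenhoupt weights and mixed norms, which gives \eqref{intro} for $p\alpha-1<\gamma<p-1$. Both results are proved below under the original assumptions. See Theorems \ref{thm1} and \ref{thm2}.

The proof in \cite{DP21} is the only one we know of for this class of coefficients. Its core is a pointwise bound for $x_d^\alpha Du$ up to the boundary when $a=a(x_d)$, obtained by a bootstrap in the power of $x_d$. This is followed by two rounds of decomposition and level set arguments, and by a separate construction of solutions for $p<2$. The extension also uses a weighted Sobolev embedding, higher boundary regularity, and the Fefferman--Stein theorem. For related results, see \cite{MNS22}, where the model operator is studied through kernel estimates, and \cite{DJ25} for Schauder estimates.

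Our proof replaces the boundary regularity theory by one integration by parts. Given a matrix $\bar a(x_d)$, let $h$ solve $x_d^\alpha\bar a_{dd}h'=1$, $h(0)=0$. For $p\ge2$ and $0<s<1$, we write
\[
u=h^sw\qquad\text{and test the equation with}\qquad h^{1-s}|w|^{p-2}w.
\]
When $a=\bar a$, the mixed terms form an exact divergence and the remaining terms are nonnegative. This bounds $u/x_d$ in $L_p(x_d^\gamma)$ with $\gamma=p-1-ps(1-\alpha)$, so that $0<s<1$ corresponds exactly to $p\alpha-1<\gamma<p-1$. For general $a$, the error is $(a-\bar a)u/x_d$. It contains no derivative of $u$, and the Poincar\'e inequality suffices to make it small. Once $u/x_d$ is bounded, so is $Du$, by interior estimates. Existence follows by deforming the equation to the heat equation, and the case $p<2$ by duality.

Apart from classical facts on the heat equation and on Muckenhoupt weights, we quote one result: the unweighted estimate of Dong and Kim \cite{DK11} for uniformly parabolic equations in the whole space. It supplies the interior Calder\'on--Zygmund theory, and is applied only in strips where $x_d$ is comparable to a constant. That step is valid for all real $\alpha$ and $\gamma$, and does not involve the boundary condition. No result of \cite{DP21} is used.

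The scheme of estimating $u/x_d$ first is due to Krylov \cite{Kr99}. The works closest to ours in method are \cite{DK15}, which treats partially BMO coefficients with $\alpha=0$, and \cite{DR24}, which treats the operator $\partial_t-x_d^2D_i(a_{ij}D_j)$. They combine a test function with Hardy's inequality and a transformation of the equation, and then localize. Slowly varying cut-off functions were used for such localizations in \cite{KK04}. Dividing by a fractional power of a positive solution is a familiar device for Hardy inequalities, see \cite{DFP14}, and powers of superharmonic functions serve as $L_p$-weights in \cite{Seo23}. The passage from reverse H\"older inequalities to Muckenhoupt weights goes back to \cite{Sh05,AM07}. We carry it out by the stopping time method of \cite{Le16,BFP16}, and use an absorption argument from \cite{Si97}. Our contribution is Proposition \ref{key} and the resulting route to the theorems of \cite{DP21}.

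Section \ref{sec2} contains the statements, and Section \ref{sec3} some routine reductions. The key inequality is proved in Section \ref{sec4}, and the two theorems in Section \ref{sec5}.

\section{Notation and main results}\label{sec2}

\subsection{Notation}
We write $z=(t,x)=(t,x',x_d)$, $\Omega=\Omega_\infty$, and $p'=p/(p-1)$. Let $B_r^+(x_0)=B_r(x_0)\cap\bR^d_+$ and $Q_r^+(z_0)=(t_0-r^2,t_0)\times B_r^+(x_0)$. A \emph{cube} $C=C_r(z_0)$ is an open ball of radius $r$ in $\bR^{d+1}$ for the metric
\[
\operatorname{dist}(z,z_0)=\max\big\{|t-t_0|^{1/2},\ \max_i|x_i-x_{0i}|\big\},
\]
and $3C=C_{3r}(z_0)$. A matrix is \emph{simple} if it satisfies \eqref{ell} and depends only on $x_d$.

Let $\mu_1$ be the measure with density $x_d^{-\alpha}$, on $\bR^d_+$ or on $\Omega$. Since $\alpha<1$,
\begin{equation}\label{vol}
\mu_1(B_r^+(x))\approx r^d(x_d+r)^{-\alpha}\quad\text{for }x_d\ge0,
\end{equation}
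so $\mu_1$ is doubling. The Muckenhoupt constant $[\omega_1]_{A_p(\mu_1)}$ is the supremum of $(\fint_B\omega_1\,d\mu_1)(\fint_B\omega_1^{1-p'}d\mu_1)^{p-1}$ over these sets $B=B_r^+(x)$. The constant $[\omega_0]_{A_q(\bR)}$ is defined likewise, with intervals and Lebesgue measure. For $p,q\in(1,\infty)$ and weights with
\begin{equation}\label{Ap}
[\omega_0]_{A_q(\bR)}\le K,\qquad[\omega_1]_{A_p(\mu_1)}\le K,
\end{equation}
let $X$ be the space of functions on $\Omega_T$ with the norm
\begin{equation}\label{X}
\|g\|_X=\bigg(\int_{-\infty}^T\Big(\int_{\bR^d_+}|x_d^\alpha g|^p\omega_1(x)\,\mu_1(dx)\Big)^{q/p}\omega_0(t)\,dt\bigg)^{1/q}.
\end{equation}
The main example is
\begin{equation}\label{range}
L_{p,\gamma}=L_p(\Omega_T,x_d^\gamma dz),\qquad p\alpha-1<\gamma<p-1,
\end{equation}
which corresponds to $q=p$, $\omega_0=1$, and $\omega_1=x_d^{\gamma-\alpha(p-1)}$.

The solution spaces are those of \cite{DP21}. The space $\bH^{-1}(X)$ consists of the distributions $D_iF_i+F_0/x_d+f$ with $F_0,\dots,F_d,f\in X$, and carries the quotient norm. A function $u$ belongs to $\sH^1(X)$ if
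\[
\|u\|_{\sH^1(X)}=\|u\|_X+\|Du\|_X+\|u_t\|_{\bH^{-1}(X)}<\infty
\]
and, for a.e.\ $t$, $u(t,\cdot)$ lies in the closure of $C_0^\infty(\bR^d_+)$ in $W^1_p(\bR^d_+,\omega_1x_d^{\alpha p}d\mu_1)$. Such a function is a weak solution of \eqref{pde} if the equation holds in the sense of distributions in $\Omega_T$.

\begin{assumption}[$\delta_0,R_0$]\label{ass}
For $z_0\in\overline{\Omega_T}$ and $0<r\le R_0$,
\[
\max_{i,j}\fint_{Q_r^+(z_0)}\big|a_{ij}-[a_{ij}]_{r,z_0}(x_d)\big|\,d\mu_1\le\delta_0,
\]
where $[a_{ij}]_{r,z_0}(x_d)$ is the mean of $a_{ij}(\cdot,\cdot,x_d)$ over $\{t_0-r^2<t<t_0,\ |x'-x_0'|<r\}$.
\end{assumption}

\subsection{Main theorems}

\begin{theorem}\label{thm1}
Let $\alpha<1$, $p\in(1,\infty)$, $\gamma\in(p\alpha-1,p-1)$, and $X=L_{p,\gamma}$. There are $\delta_0\in(0,1)$ and $\lambda_0,N>0$, depending only on $d,\kappa,\alpha,p,\gamma$, with the following property. Let \eqref{ell} and Assumption \ref{ass} $(\delta_0,R_0)$ hold for some $R_0\in(0,\infty)$, and let $\lambda\ge\lambda_0R_0^{-2}$. Then for all $F\in X^d$ and $f\in X$, the problem \eqref{pde} has exactly one weak solution $u\in\sH^1(X)$, and
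\[
\|Du\|_X+\sqrt\lambda\|u\|_X\le N\|F\|_X+N\|f\|_X.
\]
\end{theorem}

\begin{theorem}\label{thm2}
The assertions of Theorem \ref{thm1} hold for every space $X$ given by \eqref{Ap}--\eqref{X}, with $\delta_0,\lambda_0,N$ depending only on $d,\kappa,\alpha,p,q,K$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} with $\gamma=\alpha(p-1)$ is \cite[Theorem 2.2]{DP21}, and Theorem \ref{thm2} is \cite[Theorem 2.5]{DP21}. Both are stated there for scalar equations. Our test function is specific to that case, so the extension to systems noted in \cite[Remark 2.10]{DP21} is not recovered.
\end{remark}

\section{Sobolev spaces and preliminary reductions}\label{sec3}

We begin with the quoted results. The first is a special case of \cite[Theorem 2.2]{DK11}.

\begin{theorem}[Dong--Kim]\label{DK}
For $p\in(1,\infty)$ there are $\delta_1,\lambda_1,N>0$, depending only on $d,\kappa,p$, with the following property. Let $a$ satisfy \eqref{ell} in $\bR^{d+1}$. Suppose that for every parabolic cylinder $Q$ of radius less than $1$ there is a simple $\bar a$ with $\fint_Q|a-\bar a|\,dz\le\delta_1$. If $\lambda>\lambda_1$, $v\in C_0^\infty(\bR^{d+1})$, and $v_t+\lambda v-D_i(a_{ij}D_jv)=D_iH_i+g$, then
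\begin{equation}\label{whole}
\|Dv\|_{L_p}+\sqrt\lambda\|v\|_{L_p}\le N\|H\|_{L_p}+N\lambda^{-1/2}\|g\|_{L_p}.
\end{equation}
\end{theorem}

The second is needed only for Theorem \ref{thm2}. Under \eqref{Ap}, the Hardy--Littlewood maximal operator $M_x$ of $(\bR^d_+,\mu_1)$ is bounded on $L_p(\omega_1d\mu_1)$, and the parabolic maximal operator $M$ of $(\Omega,\mu_1)$ satisfies
\begin{equation}\label{max}
\|x_d^{-\alpha}M(x_d^\alpha g)\|_X\le N(d,\alpha,p,q,K)\|g\|_X.
\end{equation}
See \cite[Theorem 2.2 and Corollary 2.6]{DK18}.

Next we rewrite the equation. Set
\[
\cL u=u_t+\lambda u-x_d^{-\alpha}D_i(x_d^\alpha a_{ij}D_ju),\qquad \ell=\min\{x_d,\lambda^{-1/2}\},\qquad U=|Du|+|u|/\ell.
\]
The letters $V$ and $W$ are associated with $v$ and $w$ in the same way. For $G=(G_0,\dots,G_d)\in X^{d+1}$, consider
\begin{equation}\label{eq}
\cL u=D_iG_i+G_0/\ell.
\end{equation}
The right-hand side is a general element of $\bH^{-1}(X)$. The equation in \eqref{pde} is the case $G_i=-F_i$, $G_0=\ell(\sqrt\lambda f-\alpha F_d/x_d)$. Thus the estimate to be proved is
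\begin{equation}\label{est}
\|U\|_X\le N\|G\|_X.
\end{equation}
If $u$ solves \eqref{eq} and $\zeta$ is Lipschitz, then $u\zeta$ solves \eqref{eq} with the data
\begin{align*}
\tilde G_i&=\zeta G_i-a_{ij}uD_j\zeta,\\
\tilde G_0&=\zeta G_0+\ell\big(u\zeta_t-(G_i+a_{ij}D_ju)D_i\zeta-\alpha x_d^{-1}a_{dj}uD_j\zeta\big).
\end{align*}
In particular,
\begin{equation}\label{prod}
|\tilde G|\le|\zeta G|+N\hat\zeta\,(|G|+U),\qquad\text{where }\hat\zeta=\ell|D\zeta|+\ell^2|\zeta_t|.
\end{equation}

\begin{lemma}\label{space}
A function $u$ belongs to $\sH^1(X)$ if and only if $U\in X$ and $u_t\in\bH^{-1}(X)$. In that case $\|u/x_d\|_X\le N\|Du\|_X$. If $T=\infty$, then $C_0^\infty(\Omega)$ is dense in $\sH^1(X)$.
\end{lemma}

\begin{proof}
For $X=L_{p,\gamma}$, the inequality is Hardy's, with $N=p/(p-1-\gamma)$. In general, take $u\in C_0^\infty(\bR^d_+)$ and integrate along the rays from $x$ which reach the boundary within distance $2x_d$. Summing over dyadic shells and using \eqref{vol}, we get
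\[
|u(x)|\le N\int_{B^+_{2x_d}(x)}\frac{|Du(y)|}{|x-y|^{d-1}}\,dy\le Nx_d^{1-\alpha}M_x(x_d^\alpha|Du|)(x).
\]
This gives the inequality, and hence $U\in X$ for $u\in\sH^1(X)$.

Conversely, let $U\in X$ and $u_t\in\bH^{-1}(X)$. Choose $\zeta_k\in C_0^\infty(\Omega)$, equal to $1$ on sets which exhaust $\Omega$, with $\zeta_k$ and $\hat\zeta_k$ uniformly bounded. By dominated convergence, $u\zeta_k\to u$ in the norm of $\sH^1(X)$. The remaining assertions follow by mollifying $u\zeta_k$. For general weights, the mollifications converge by \eqref{max}.
\end{proof}

The following form of Assumption \ref{ass} does not involve $\alpha$, which will be varied later. It concerns a matrix $a$ satisfying \eqref{ell} in all of $\bR^{d+1}$:
\begin{equation}\label{B}
\begin{gathered}
\text{for each cube $C$ of radius at most $1/\delta$,}\\
\text{there is a simple $\bar a$ with }\fint_C|a-\bar a|\,dz\le\delta.
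\end{gathered}
\end{equation}
We call $\cL$ \emph{well posed in $X$} if, for $T=\infty$ and every $G\in X^{d+1}$, the equation \eqref{eq} has a unique solution $u\in\sH^1(X)$, this solution satisfies \eqref{est}, and it vanishes for $t<\tau$ whenever $G$ does.

\begin{lemma}\label{red}
To prove either main theorem, it suffices to find $\delta>0$ such that \eqref{B} implies that $\cL$, with $\lambda=1$, is well posed in the spaces $X$ of that theorem. Here $\delta$ and the constant in \eqref{est} may depend on the parameters listed there.
\end{lemma}

\begin{proof}
A parabolic dilation preserves \eqref{Ap} and reduces the theorems to $\lambda=1$ and $R_0\ge\sqrt{\lambda_0}$. Extend $a$ evenly across $x_d=0$ and, if $T<\infty$, across $t=T$. These reflections fold a cube $C$ of radius $r$, at most four-to-one, into some $Q=Q_\rho^+(z_0)$ with $\rho=\sqrt{2d}\,r$ and $z_0\in\overline{\Omega_T}$. Suppose that $\rho\le R_0$, and let $\bar a=[a]_{\rho,z_0}(|x_d|)$. Splitting $Q$ at $x_d=\varepsilon\rho$ and using \eqref{vol} on the upper part, we find
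\[
\fint_C|a-\bar a|\,dz\le N\varepsilon+N_\varepsilon\fint_Q|a-\bar a|\,d\mu_1\le N\varepsilon+N_\varepsilon\delta_0.
\]
So \eqref{B} holds when $\delta_0$ is small and $\lambda_0$ is large. This settles the case $T=\infty$.

If $T<\infty$, replace $\omega_0$ on $(T,\infty)$ by its reflection from $(-\infty,T)$. The new weight has $A_q$ constant at most $2^qK$. Extending $G$ by zero gives a solution in $\Omega_T$ which satisfies \eqref{est}. If $u\in\sH^1(X)$ and $\cL u=0$ in $\Omega_T$, then its even extension $\tilde u$ across $t=T$ belongs to $\sH^1(X)$ on $\Omega$. It solves \eqref{eq} with data which can be taken to be zero for $t<T$. Hence $u=0$.
\end{proof}

From now on $T=\infty$ and, unless stated otherwise, $\lambda=1$. Let $X'$ be the space \eqref{X} built from $p'$, $q'$, $\omega_0^{1-q'}$, and $\omega_1^{1-p'}$. It is the dual of $X$ for the pairing $\int uv\,x_d^\alpha dz$. For $X=L_{p,\gamma}$ we have $X'=L_{p',\gamma'}$, where $\gamma/p+\gamma'/p'=\alpha$, and $(p',\gamma')$ again satisfies \eqref{range}. The formal adjoint $\cL^*$ is obtained by reversing time and transposing $a$. Both operations preserve \eqref{B}. Note also that
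\begin{equation}\label{pair}
\big|\langle D_iG_i+G_0/\ell,\,x_d^\alpha v\rangle\big|\le N\int_\Omega|G|\,V\,x_d^\alpha\,dz.
\end{equation}

\begin{lemma}[Duality]\label{dual}
Suppose that for every $H\in(X')^{d+1}$, the equation $\cL^*v=D_iH_i+H_0/\ell$ has a solution $v\in\sH^1(X')$ with $\|V\|_{X'}\le N\|H\|_{X'}$. Then every solution $u\in\sH^1(X)$ of \eqref{eq} satisfies \eqref{est}.
\end{lemma}

\begin{proof}
By \eqref{pair} and density, $\langle\cL^*v,x_d^\alpha u\rangle=\langle\cL u,x_d^\alpha v\rangle$. Therefore
\[
\Big|\int_\Omega\big(H_0u/\ell-H_iD_iu-\alpha H_du/x_d\big)x_d^\alpha\,dz\Big|\le N\|G\|_X\|H\|_{X'}.
\]
Varying $H_0$ bounds $u/\ell$, and varying $H_1,\dots,H_d$ then bounds $Du$.
\end{proof}

A cube $P$ of radius $r$ is called \emph{interior} if $P\subset\Omega$ and $\ell\ge r$ on $P$. On such a cube, $x_d$ and $\ell$ vary by a factor of at most $3$. We write $(u)_P=\fint_Pu\,dz$.

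\begin{lemma}[Poincar\'e inequality]\label{poin}
If $u$ solves \eqref{eq} in an interior cube $P$ of radius $r$ and $1\le m<\infty$, then
\[
\|u-(u)_P\|_{L_m(P)}\le Nr\big\|U+|G|\big\|_{L_m(P)}.
\]
\end{lemma}

\begin{proof}
Let $\phi(x)$ be a standard bump function of integral $1$ on the spatial section $B$ of $P$, and let $\bar u(t)=\int u\phi\,dx$. The usual Poincar\'e inequality gives $\|u-\bar u\|_{L_m(P)}\le Nr\|Du\|_{L_m(P)}$. Testing \eqref{eq} with $\phi$ gives $|\bar u'|\le Nr^{-1}\fint_B(U+|G|)\,dx$. So the oscillation of $\bar u$ is at most $Nr\fint_P(U+|G|)\,dz$.
\end{proof}

\section{Comparison with simple coefficients}\label{sec4}

In this section and in Section \ref{sec5.1}, $\|\cdot\|$ is the norm of $L_{p,\gamma}$. Constants depend on $d,\kappa,p,\alpha,\gamma$, and are uniform when $(\alpha,\gamma)$ ranges over a compact subset of the region \eqref{range}. The next proposition requires no regularity of $a$.

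\begin{proposition}\label{key}
Let $p\ge2$ and $p\alpha-1<\gamma<p-1$, and let $\bar a$ be any simple matrix. If $u\in C_0^\infty(\Omega)$ solves \eqref{eq}, then
\[
\|u/x_d\|\le N\|G\|+N\|(a-\bar a)u/x_d\|.
\]
\end{proposition}

\begin{proof}
Define $s\in(0,1)$ by $\gamma=p-1-ps(1-\alpha)$, and set
\[
h(x_d)=\int_0^{x_d}\frac{y^{-\alpha}}{\bar a_{dd}(y)}\,dy,\qquad w=h^{-s}u,\qquad v=h^{1-s}|w|^{p-2}w.
\]
Then $v$ is Lipschitz with compact support in $\Omega$, and
\begin{equation}\label{h}
x_d^\alpha h'=1/\bar a_{dd},\qquad x_d^\alpha h\approx x_d,\qquad h'/h\approx1/x_d,\qquad h^{-ps}\approx x_d^{\gamma-p+1}.
\end{equation}
We test \eqref{eq} with $x_d^\alpha v$. The term $x_d^\alpha u_tv=\partial_t(x_d^\alpha h|w|^p)/p$ has integral zero. Since
\begin{align*}
D_ju&=h^s\Big(D_jw+s\frac{h'}hw\,\delta_{jd}\Big),\\
D_iv&=h^{1-s}|w|^{p-2}\Big((p-1)D_iw+(1-s)\frac{h'}hw\,\delta_{id}\Big),
\end{align*}
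the other terms are
\begin{equation}\label{id}
\begin{split}
&x_d^\alpha(a_{ij}D_juD_iv+uv)\\
&\quad=x_d^\alpha h|w|^{p-2}\Big[(p-1)a_{ij}D_iwD_jw+s(1-s)a_{dd}\Big(\frac{h'}h\Big)^2w^2+w^2\Big]\\
&\qquad+b_i(a)D_i|w|^p,
\end{split}
\end{equation}
where
\[
b_i(a)=\frac{(p-1)s\,a_{id}+(1-s)a_{di}}{p\,\bar a_{dd}}.
\]
By \eqref{ell} and \eqref{h}, the middle line of \eqref{id} is at least $N^{-1}x_d|w|^{p-2}W^2$. The vector field $b(\bar a)$ depends only on $x_d$, and its last component is constant. It is therefore divergence free, and
\[
\Big|\int b_i(a)D_i|w|^p\,dz\Big|=\Big|\int\big(b_i(a)-b_i(\bar a)\big)D_i|w|^p\,dz\Big|\le N\int|a-\bar a||w|^{p-1}W\,dz.
\]
For the right-hand side of \eqref{eq}, we use \eqref{pair} and $x_d^\alpha V\le Nx_dh^{-s}|w|^{p-2}W$. With $g=|G|+|a-\bar a||u|/x_d$, we arrive at
\[
E:=\int x_d|w|^{p-2}W^2\,dz\le N\int x_d|w|^{p-2}W\,h^{-s}g\,dz.
\]
The Cauchy--Schwarz inequality, \eqref{h}, and H\"older's inequality give
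\[
E\le N\int x_d|w|^{p-2}h^{-2s}g^2\,dz\le N\int|u/x_d|^{p-2}g^2x_d^\gamma\,dz\le N\|u/x_d\|^{p-2}\|g\|^2.
\]
Since $E\ge\int|w|^px_d^{-1}dz\ge N^{-1}\|u/x_d\|^p$, the assertion follows.
\end{proof}

\section{Equations with partially BMO coefficients}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}\label{sec5.1}
We first localize Proposition \ref{key}.

\begin{lemma}\label{zero}
Let $p\ge2$ and $p\alpha-1<\gamma<p-1$. For each integer $n\ge1$ there is $\delta>0$ such that, under \eqref{B}, every solution $u\in C_0^\infty(\Omega)$ of \eqref{eq} satisfies
\[
\|u/x_d\|\le N\|G\|+Nn^{-1}\|U\|,
\]
where $N$ is independent of $n$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_0^\infty((1,4))$ and $\xi\in C_0^\infty((-1,1)^d)$ with values in $[0,1]$, equal to $1$ on $[2,3]$ and on $[-\frac12,\frac12]^d$, respectively. For $r\in\{2^{nk}:k\in\bZ\}$ and $z_0\in r^2\bZ\times r\bZ^{d-1}\times\{0\}$, let
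\begin{gather*}
\zeta(z)=\eta\Big(\frac1n\log_2\frac r{x_d}\Big)\,\xi\Big(\frac{t-t_0}{r^2},\frac{x'-x_0'}r\Big),\\
S=C_r(z_0)\cap\{2^{-4n}r<x_d<2^{-n}r\}.
\end{gather*}
Then $\zeta$ is supported in $S$ and $\hat\zeta\le N/n$. The sets $\{\zeta=1\}$ cover $\Omega$, and each point lies in at most $3\cdot2^d$ of the boxes $S$. It is thus enough to prove
\begin{equation}\label{box}
\|u\zeta/x_d\|\le N\big\|(|G|+U/n)1_S\big\|
\end{equation}
and to sum the $p$-th powers.

If $r>n2^{4n}$, then $x_d>n$ on $S$, and \eqref{box} follows from $|u|\le U$. Now let $r\le n2^{4n}$. We require $1/\delta\ge n2^{4n}$, and take the matrix $\bar a$ given by \eqref{B} for $C_r(z_0)$. Proposition \ref{key} and \eqref{prod} give
\begin{equation}\label{box2}
\|u\zeta/x_d\|\le N\big\|(|G|+U/n)1_S\big\|+N\big\|1_S(a-\bar a)u/x_d\big\|.
\end{equation}
Let $\sigma\le2^{-5n}$ be a power of $2$. Then $S$ is tiled by interior cubes $P$ of radius $\sigma r$. On each of them we have $\fint_P|a-\bar a|^p\,dz\le N\sigma^{-d-2}\delta$ and $|u|\le rU$. Writing $u=(u-(u)_P)+(u)_P$ and using Lemma \ref{poin}, we obtain
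\[
\|(a-\bar a)u\|_{L_p(P)}\le Nr\big(\sigma+(\sigma^{-d-2}\delta)^{1/p}\big)\big\|U+|G|\big\|_{L_p(P)}.
\]
On $S$, $x_d$ is comparable to $r$ with constants depending on $n$. So the last term of \eqref{box2} is at most
\[
N_n\big(\sigma+(\sigma^{-d-2}\delta)^{1/p}\big)\big\|(U+|G|)1_S\big\|.
\]
Choosing first $\sigma$ and then $\delta$ small gives \eqref{box}.
\end{proof}

The next lemma is the only place where Theorem \ref{DK} is used.

\begin{lemma}\label{int}
Let $p\in(1,\infty)$ and $\alpha,\gamma\in\bR$, and let \eqref{B} hold with $\delta=\delta(d,\kappa,p)$ small. If $u\in C_0^\infty(\Omega)$ solves \eqref{eq}, then
\[
\|U\|\le N\|G\|+N\|u/x_d\|.
\]
\end{lemma}

\begin{proof}
For small $\delta$, a fixed dilation shows that \eqref{whole} holds for all $\lambda\ge1$. Take $\eta\in C_0^\infty((\frac12,4))$ equal to $1$ on $[1,2]$. For $r>0$ and $\Lambda\ge1$, put $\zeta=\eta(x_d/r)$, $v=u\zeta$, and $\tilde\lambda=1+\Lambda^2r^{-2}$. Then
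\[
v_t+\tilde\lambda v-D_i(a_{ij}D_jv)=D_i(\zeta G_i-a_{ij}uD_j\zeta)+g,
\]
where
\[
g=\zeta G_0/\ell-(G_i+a_{ij}D_ju)D_i\zeta+\alpha\zeta x_d^{-1}a_{dj}D_ju+\Lambda^2r^{-2}v.
\]
Since $\tilde\lambda^{-1/2}\le\min\{1,r/\Lambda\}$, the estimate \eqref{whole} gives
\[
\int_{r<x_d<2r}(|Du|+|u|)^p\,dz\le N\int_{r/2<x_d<4r}\Big(|G|+\Lambda\frac{|u|}{x_d}+\frac{|Du|}\Lambda\Big)^p\,dz.
\]
Multiply by $r^\gamma$ and sum over $r=2^k$, $k\in\bZ$. For large $\Lambda$, the term with $Du$ on the right is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{red}, we must show that $\cL$ is well posed in $L_{p,\gamma}$ when \eqref{B} holds with a small $\delta$. For $\theta\in[0,1]$, let $\cL_\theta$ be the operator with exponent $\theta\alpha$ and matrix $a^\theta=\theta a+(1-\theta)I$. Each $a^\theta$ satisfies \eqref{ell} and \eqref{B}. The region \eqref{range} is convex and contains $(0,0)$, so the pairs $(\theta\alpha,\theta\gamma)$ form a compact subset of it.

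\smallskip\noindent{\bf Step 1.} We claim that if \eqref{est} holds for all solutions in $\sH^1(L_{p,\theta\gamma})$ of the equation for $\cL_\theta$, uniformly in $\theta$, then each $\cL_\theta$ is well posed in $L_{p,\theta\gamma}$.

By Lemma \ref{space}, multiplication by $x_d^{\theta\gamma/p}$ maps $\sH^1(L_{p,\theta\gamma})$ and $\bH^{-1}(L_{p,\theta\gamma})$ isomorphically onto the unweighted spaces $\sH^1(L_p)$ and $\bH^{-1}(L_p)$, uniformly in $\theta$. It transforms $\cL_\theta$ into
\[
A_\theta=\partial_t+1-\Big(D_i+\frac{\theta(\alpha-\gamma/p)}{x_d}\delta_{id}\Big)a^\theta_{ij}\Big(D_j-\frac{\theta\gamma/p}{x_d}\delta_{jd}\Big).
\]
By Hardy's inequality, $A_\theta:\sH^1(L_p)\to\bH^{-1}(L_p)$ is bounded and norm continuous in $\theta$. By \eqref{est} and the equation, $\|v\|_{\sH^1(L_p)}\le N\|A_\theta v\|_{\bH^{-1}(L_p)}$.

The operator $A_0=\partial_t+1-\Delta$ is onto. Indeed, $F_0/x_d=-D_d\int_{x_d}^\infty F_0(t,x',y)\,dy/y$, and the integral is in $L_p$ by Hardy's inequality. So each element of $\bH^{-1}(L_p)$ has the form $D_iF_i+f$ with $F,f\in L_p$. For such data, odd reflection and the classical $L_p$-theory of the heat equation give a solution, which vanishes for $t<\tau$ if the data do.

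The claim now follows from the method of continuity, applied to the full spaces and to their closed subspaces of elements vanishing for $t<\tau$.

\smallskip\noindent{\bf Step 2.} Let $p\ge2$. Lemmas \ref{zero} and \ref{int} give $\|U\|\le N\|G\|+Nn^{-1}\|U\|$ for $u\in C_0^\infty(\Omega)$. For large $n$ this is \eqref{est}, which extends to $\sH^1(L_{p,\gamma})$ by density. The same argument applies to every $\cL_\theta$, with uniform $\delta$ and $N$. By Step 1, these operators are well posed.

\smallskip\noindent{\bf Step 3.} Let $p<2$. By Step 2, with time reversed, the equation for $\cL_\theta^*$ is solvable in $L_{p',\theta\gamma'}$ with a uniform estimate. Lemma \ref{dual} gives \eqref{est} for $\cL_\theta$ in $L_{p,\theta\gamma}$, and Step 1 applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
No further information about the boundary is needed. Let $X_m=L_{m,\alpha(m-1)}$, whose norm is $\|x_d^\alpha g\|_{L_m(\mu_1)}$, and write
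\[
\langle g\rangle_{m,C}=\Big(\fint_{C\cap\Omega}|x_d^\alpha g|^m\,d\mu_1\Big)^{1/m}.
\]
Fix $m>2$, and let \eqref{B} hold with $\delta$ so small that $\cL$ is well posed in $X_m$ and in $X_{m'}$. By dilation, \eqref{est} then holds in $X_m$ for all $\lambda\ge1$ with the same constant.

\begin{lemma}\label{RH}
Let $z_0\in\Omega$ and $u\in\sH^1(X_m)$. If $\cL u=0$ in $C_{3r}(z_0)\cap\Omega$, then
\[
\langle U\rangle_{m,C_r(z_0)}\le N\langle U\rangle_{1,C_{3r}(z_0)}.
\]
\end{lemma}

\begin{proof}
For a cube $P\subset C_{3r}(z_0)$ of radius $\rho$ which meets $\Omega$, let $c_P=(u)_P$ if $P$ is interior, and $c_P=0$ otherwise. In the second case $\ell\le3\rho$ on $P\cap\Omega$. Together with Lemma \ref{poin}, this gives in both cases
\begin{equation}\label{wp}
\langle u-c_P\rangle_{k,P}\le N\rho\langle U\rangle_{k,P}\quad(k=1,m),\qquad\langle c_P/\ell\rangle_{m,P}\le N\langle U\rangle_{1,P}.
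\end{equation}

Call $C_\rho(z)$ admissible if $z\in\Omega$ and $\operatorname{dist}(z,z_0)+3\rho\le3r$. For such a cube, let $C=C_{2\rho}(z)$ and $c=c_C$, and let $\zeta\in C_0^\infty(C)$ be a standard cut-off function equal to $1$ on $C_\rho(z)$. For an integer $n\ge1$,
\[
(\cL+n^2\rho^{-2})(u-c)=n^2\rho^{-2}(u-c)-c\quad\text{in }C\cap\Omega.
\]
We apply \eqref{prod} and \eqref{est} to $(u-c)\zeta$ with $\lambda=1+n^2\rho^{-2}$. Since $\lambda^{-1/2}\le\min\{1,\rho/n\}$, we get
\begin{equation}\label{cacc}
\langle U\rangle_{m,C_\rho(z)}\le N\big\langle n^{-1}U+n|u-c|/\rho+|c|/\ell\big\rangle_{m,C},
\end{equation}
where $U$ and $\ell$ still refer to $\lambda=1$.

Tile $C$ by cubes $P$ of radius $\rho/n^2$. If $P$ is not interior, then neither is $C$, and $c_P=c=0$. If $P$ is interior, then
\[
\langle c_P-c\rangle_{m,P}\le N\langle u-c\rangle_{1,P}\le N_n\rho\langle U\rangle_{1,C}.
\]
Writing $u-c=(u-c_P)+(c_P-c)$ on $P$, we infer from \eqref{wp} and \eqref{cacc} that
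\begin{equation}\label{eps}
\langle U\rangle_{m,C_\rho(z)}\le Nn^{-1}\langle U\rangle_{m,C}+N_n\langle U\rangle_{1,C}.
\end{equation}

By doubling, there is $\nu=\nu(d,\alpha)>0$ such that $\mu_1(C_{3r}(z_0)\cap\Omega)\le N(r/\rho)^\nu\mu_1(C_\rho(z)\cap\Omega)$ for all admissible cubes. Hence the supremum $J$ of $(\rho/r)^\nu\langle U\rangle_{m,C_\rho(z)}$ over these cubes is finite. The set $C\cap\Omega$ is covered by $N(d)$ admissible cubes of radius $\rho/3$ centered in it. So \eqref{eps} implies
\[
J\le Nn^{-1}J+N_n\langle U\rangle_{1,C_{3r}(z_0)}.
\]
It remains to take $n$ large and to note that $C_r(z_0)$ is admissible.
\end{proof}

Let $\cM g(z)$ be the supremum of $\langle g\rangle_{m',C}$ over the cubes $C\ni z$ centered in $\Omega$. Thus $\cM g=(M|x_d^\alpha g|^{m'})^{1/m'}$.

\begin{lemma}\label{sparse}
Let $G$ and $g$ be bounded with compact support in $\Omega$, and let $u\in\sH^1(X_m)$ solve \eqref{eq}. Then
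\[
\int_\Omega U|g|\,x_d^\alpha\,dz\le N\int_\Omega\cM G\,\cM g\,d\mu_1.
\]
\end{lemma}

\begin{proof}
We first check that, for such data, \eqref{est} also holds in $X_{m'}$. The function $\zeta=\exp(\varepsilon\min\{|z|,k\})$ satisfies $\hat\zeta\le2\varepsilon\zeta$. For small $\varepsilon$, \eqref{prod} and \eqref{est} therefore give $\|\zeta U\|_{X_m}\le N\|\zeta G\|_{X_m}$. Letting $k\to\infty$ and using H\"older's inequality, we see that $U\in X_{m'}$. By the equation and Lemma \ref{space}, $u\in\sH^1(X_{m'})$, as required.

The dyadic cubes are the cubes $C_r(z)\subset\Omega$ with $r=2^k$, $k\in\bZ$, for which $t/r^2$ and all $x_i/r$ are odd integers. For a dyadic cube $C$, let $u^C\in\sH^1(X_m)$ be the solution with data $G1_{3C}$, and set
\[
I(C)=\int_CU^C|g|\,x_d^\alpha\,dz,\qquad \beta=\langle G\rangle_{m',3C},
\]
\[
E_C=C\cap\big\{\cM(U^C+|G|1_{3C})>N_1\beta\big\}.
\]
By \eqref{est} in $X_{m'}$ and the weak type $(1,1)$ inequality for $M$, we can fix $N_1$ so that $\mu_1(E_C)\le\mu_1(C)/2$. Up to a null set, the open set $E_C$ is the disjoint union of its maximal dyadic cubes $P$. The parent of such a cube lies in $3P\subset3C$ and meets $C\setminus E_C$. Hence $\langle U^C+|G|\rangle_{m',3P}\le N_1\beta$. By \eqref{est} in $X_{m'}$, we also have $\langle U^P\rangle_{m',3P}\le N\beta$.

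The function $v=u^C-u^P$ satisfies $\cL v=0$ in $3P\cap\Omega$, so Lemma \ref{RH} gives $\langle V\rangle_{m,P}\le N\beta$. Moreover, $x_d^\alpha U^C\le N_1\beta$ a.e.\ in $C\setminus E_C$. By H\"older's inequality,
\begin{align*}
I(C)&\le N\beta\langle g\rangle_{m',C}\,\mu_1(C)+\sum_PI(P)\\
&\le N\int_{C\setminus E_C}\cM G\,\cM g\,d\mu_1+\sum_PI(P).
\end{align*}
We iterate this inequality. The sets of integration are pairwise disjoint. The remainder tends to zero, because the cubes of the $j$-th generation have total measure at most $2^{-j}\mu_1(C)$, and $I(P)\le N\|x_d^\alpha G\|_{L_\infty}\|x_d^\alpha g\|_{L_\infty}\mu_1(P)$. Thus $I(C)\le N\int_C\cM G\,\cM g\,d\mu_1$.

Finally, sum over the $2^d$ dyadic cubes of a given large radius with a vertex at the origin. They cover the support of $g$ up to a null set, and $u^C=u$ for each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
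By the self-improving property of Muckenhoupt weights, we can choose $m=m(d,\alpha,p,q,K)$ so large that $m'<\min\{p,q,p',q'\}$ and
\[
\omega_0\in A_{q/m'},\quad\omega_0^{1-q'}\in A_{q'/m'},\quad\omega_1\in A_{p/m'}(\mu_1),\quad\omega_1^{1-p'}\in A_{p'/m'}(\mu_1),
\]
with controlled constants. Lemma \ref{sparse}, H\"older's inequality, and \eqref{max} with these exponents give
\[
\int_\Omega U|g|\,x_d^\alpha\,dz\le N\|x_d^{-\alpha}\cM G\|_X\|x_d^{-\alpha}\cM g\|_{X'}\le N\|G\|_X\|g\|_{X'}.
\]
So for bounded $G$ with compact support in $\Omega$, the solution $u\in\sH^1(X_m)$ satisfies \eqref{est} in $X$. By the equation and Lemma \ref{space}, it belongs to $\sH^1(X)$.

A general $G\in X^{d+1}$ is the limit of its bounded, compactly supported truncations. The corresponding solutions converge in $\sH^1(X)$. Their limit solves \eqref{eq}, satisfies \eqref{est}, and vanishes for $t<\tau$ if $G$ does. The same construction applies to $\cL^*$ in $X'$, so uniqueness follows from Lemma \ref{dual}. Thus $\cL$ is well posed in $X$, and Lemma \ref{red} gives the theorem.
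\end{proof}

\end{document}
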